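# General urns: a sound and adversary-complete error logic for higher-order probabilistic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adequacy theorem of Elton shows that proofs using finite uniform "urns" bound the error probability of higher-order probabilistic programs that call unknown code. We strengthen it in two ways. First, we prove adequacy for urns with arbitrary discrete joint laws, with urn mixing, and with control flow and heap shape that depend on unresolved randomness. Second, we prove a converse. For interfaces of any order, including callbacks and abstract types, the least error bound provable by one adversary-independent proof is exactly the supremum of the failure probability over all well-typed adversaries.

## 1. Previous results and what is new

Eris [2] bounds the error probability of higher-order stateful programs using *error credits*. Elton, by Li, Aguirre, Haselwarter, Tassarotti and Birkedal [1], adds urns, which let a proof postpone a random choice until an adversary has acted. Its main theorem says that a triple with ε credits and postcondition φ bounds by ε the probability of returning a value outside φ.

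Elton's urns are finite and uniform, and a conditional can be executed only after its guard has been resolved. Its authors leave non-uniform urns, infinite urns and urn mixing open. They prove no completeness theorem.

The closest other results are these.

- Hostert et al. [3] prove that Eris is complete for closed programs. This gives a separate proof for each fixed adversary, built from that adversary's behaviour. It does not give a proof that treats the adversary as unknown.
- Zhang, Gregersen and Tassarotti [4] prove completeness of logically atomic library specifications for linearizability. Their setting is not probabilistic.
- Amaryllis [5] combines independence, conditioning and dynamic allocation. It is restricted to terminating programs and finite supports, and has no step-indexing or invariants.
- Oblivious Probabilistic Outcome Logic [6] and the belief calculus of Gürtler and Kaminski [7] treat hidden randomness in first-order imperative languages.

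We give a logic that contains Elton's rules and prove the following.

1. **General adequacy (Theorem A).** Urns may be non-uniform, countably infinite and correlated. They may be merged, split and transformed. Programs may branch, allocate and loop on unresolved randomness. The bound also covers getting stuck. This settles the three extensions left open in [1].
2. **Completeness against unknown adversaries (Theorem B).** Every error bound that holds against all well-typed adversaries has a single proof that uses only the adversary's type. Interfaces may have any order and may contain abstract types. There is no assumption of termination or bounded interaction.
3. **Separation (Proposition 8).** There is a game with optimal bound 1/2 for which Elton's rules, used schematically in the adversary, prove no bound below 1.

To my knowledge, Theorem B is the first completeness theorem of this kind for a probabilistic separation logic. As usual, completeness is relative to the ambient mathematics, which may be used in pure assertions.

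**Borrowed ideas.** Separation as independence comes from [9], and triples over random expressions appear in [5]. Our model uses biorthogonality [10]. The logical relation follows [11], with a ghost stack in the spirit of [12]. The interaction game adapts game and trace semantics for references [13]. Its value function is the belief-state value of partially observable control [14]. Arbitrarily small free credits come from the Eris line of work [2, 15].

## 2. The language

We use the call-by-value language of [1], without its auxiliary delayed syntax. It has unit, Booleans, integers, pairs, sums, recursive closures and general references. Its types include recursive, universal and existential types. Type abstractions are thunks, `pack` and `fold` are erased, and `unpack` and `unfold` take a β-step.

Primitive operators act on base constants or compare locations, and are total on well-typed operands. A closure can be inspected only by applying it. We allow countably many samplers. Each maps an integer to an arbitrary probability distribution on ℤ, and `rand` is one of them.

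For a closure $f$, write $f@v$ for the term obtained from $f\,v$ by one β-step.

Locations are pairs $(r,m)\in\mathbb N^2$, and $r$ is called the *region*. Addresses are opaque, so a postcondition φ is a set of values closed under permutations of locations. A configuration $(e,h)$ is *well formed* if every location it mentions is allocated. Reduction preserves this property.

A run *fails* if it gets stuck or returns a value outside φ. Put $\mathrm{fail}_0=0$. For well-formed $c$, define $\mathrm{fail}_{n+1}(c)$ to be:

- $0$ if $c$ has returned a value in φ;
- $1$ if $c$ is stuck or has returned another value;
- the expectation of $\mathrm{fail}_n$ after one step otherwise.

On ill-formed configurations put $\mathrm{fail}_n=0$. The sequence increases with $n$, and its limit is written $\mathrm{fail}$.

By induction, $\mathrm{fail}_n$ is invariant under permutations of locations. In a well-formed configuration, two choices of an unallocated location differ by a permutation fixing that configuration. Hence, if $c$ steps with law ν under *any* such choice,

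$$\mathrm{fail}_n(c)\le \mathrm{fail}_{n+1}(c)\le \mathbb E_\nu[\mathrm{fail}_n].\tag{1}$$

## 3. The logic

Let Ω be the countable set of integer sequences that are eventually zero. A *random object* is a function on Ω that depends on finitely many coordinates. We use random expressions $E$, values $U,V,W$, evaluation contexts $K$ and heaps $H$. Syntax is lifted pointwise, and ordinary terms are constant random terms. Points of Ω are called *worlds*.

We work in Iris [8], with its ghost state, invariants, persistence modality □, later modality ▷ and Löb induction. Write $\mathsf{upd}_{M,M'}$ for its mask-changing update. Omitted masks are ⊤. We add four timeless assertions.

- $\mathsf{err}(a)$ owns $a\ge0$ credits. We have $\mathsf{err}(a+b)\dashv\vdash\mathsf{err}(a)*\mathsf{err}(b)$ and $\mathsf{err}(1)\vdash\mathsf{False}$.
- $\mathsf{as}(B)$ says that $B\subseteq\Omega$ holds almost surely. It is persistent, holds for Ω, and is closed under supersets and finite intersections.
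- $X\sim\mu$ is an **urn**. Here $X$ is a random element of a countable set, coded in ℕ, and μ is any probability distribution on that set. It entails $\mathsf{as}(X\in\operatorname{supp}\mu)$.
- $\mathsf{own}_Z(H)$ owns a finite set $Z$ of regions, whose contents are the random heap $H$. It splits along partitions of $Z$. The domain of $H(\omega)$ may vary with ω.

For $\ell=(r,0)$, write $\ell\mapsto V$ for $\mathsf{own}_{\{r\}}(\{\ell\mapsto V\})$.

Postconditions are predicates on random values. The structural rules are:

$$
\begin{array}{ll}
\text{Val}&\Phi(V)\vdash \mathsf{wp}\,V\{\Phi\}\\
\text{Bind}&\mathsf{wp}\,E\{V.\ \mathsf{wp}\,K[V]\{\Phi\}\}\vdash\mathsf{wp}\,K[E]\{\Phi\}\\
\text{Wand}&\mathsf{wp}\,E\{\Phi\}*(\forall V.\ \Phi(V)\mathrel{-\!*}\Psi(V))\vdash\mathsf{wp}\,E\{\Psi\}\\
\text{Upd}&\mathsf{upd}_{M,M'}\,\mathsf{wp}_{M'}E\{V.\ \mathsf{upd}_{M',M}\Phi(V)\}\vdash\mathsf{wp}_M E\{\Phi\}\\
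\text{Promote}&\mathsf{as}(E=E')*\mathsf{wp}\,E'\{\Phi\}\vdash\mathsf{wp}\,E\{\Phi\}.
\end{array}
$$

Write $P\rightsquigarrow Q$ if $P*(Q\mathrel{-\!*}\mathsf{wp}\,E\{\Phi\})\vdash\mathsf{wp}\,E\{\Phi\}$ for all $E,\Phi$. By Upd, this includes ordinary ghost updates. The further ghost rules are:

$$
\begin{array}{ll}
\text{New}&\mathsf{True}\rightsquigarrow 0\sim\delta_0,\qquad \mathsf{True}\rightsquigarrow\exists r.\ \mathsf{own}_{\{r\}}(\emptyset)\\
\text{Slack}&\mathsf{True}\rightsquigarrow\exists\eta>0.\ \mathsf{err}(\eta)\\
\text{Heap}&\mathsf{as}(H=H')*\mathsf{own}_Z(H)\rightsquigarrow\mathsf{own}_Z(H')\\
\text{Map}&X\sim\mu\rightsquigarrow f(X)\sim f_*\mu\\
\text{Mix}&X\sim\mu*Y\sim\nu\rightsquigarrow(X,Y)\sim\mu\otimes\nu,\quad\text{and conversely}\\
\text{Resolve}&X\sim\mu*\mathsf{err}(a)\rightsquigarrow\exists o\in\operatorname{supp}g_*\mu.\ X\sim\mu(\cdot\mid g=o)*\mathsf{err}(c_o).
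\end{array}
$$

In Resolve, $g$ is any function, $c_o\ge0$, and $\sum_o\mu(g=o)c_o\le a$.

There is one execution rule. A *$Z$-step* is a single reduction in a heap over the regions $Z$, where an allocation may choose any unallocated location in those regions.

Let κ assign a distribution on ℤ to each value of $X$, and put $(\mu\otimes\kappa)(x,y)=\mu(x)\kappa(x)(y)$. Let $(E_y,H_y)_{y\in\mathbb Z}$ be random configurations over $Z$ that depend on a common finite set of coordinates. Suppose that every world ω with $X(\omega)\in\operatorname{supp}\mu$ does one of the following.

- It *steps*: $(E(\omega),H(\omega))$ makes a $Z$-step to the law of $(E_y(\omega),H_y(\omega))$, where $y\sim\kappa(X(\omega))$.
- It *idles*: $(E_y(\omega),H_y(\omega))=(E(\omega),H(\omega))$ for all $y$.

Then, with $Y$ ranging over coordinate projections,

$$
\text{Step}\quad X\sim\mu*\mathsf{own}_Z(H)*\triangleright^b\Big(\forall Y.\ (X,Y)\sim\mu\otimes\kappa*\mathsf{own}_Z(H_Y)\mathrel{-\!*}\mathsf{wp}\,E_Y\{\Phi\}\Big)\vdash\mathsf{wp}\,E\{\Phi\}.
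$$

One may always take $b=0$, and may take $b=1$ if no world idles. Different worlds may execute different instructions. All the rules above hold at every mask.

> **Theorem A (adequacy).** If $\mathsf{err}(\varepsilon)\vdash\mathsf{wp}\,e\{V.\ \mathsf{as}(V\in\varphi)\}$ is derivable, then $\mathrm{fail}(e,h)\le\varepsilon$ for every well-formed $(e,h)$.

## 4. Proof of Theorem A

### The model

We use the Iris model of [8]. In it, $\mathsf{upd}_{M,M'}P$ consumes world satisfaction and the tokens for $M$, written together as $\mathsf{wsat}_M$. It returns $\mathsf{wsat}_{M'}*P$ under a basic update and the except-zero modality ◇.

For pure $p$, the truth of $\triangleright^{n+1}p$ depends only on the step index, and it holds at index zero. Consequently:

- basic updates and ◇ can be eliminated when proving it;
- $\forall i.\triangleright^{n+1}p_i$ entails $\triangleright^{n+1}\forall i.p_i$;
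- if it is valid, then $p$ is true.

We use four standard authoritative ghost resources.

1. A finite map ρ from regions to random heaps. Its exclusive entries define $\mathsf{own}$.
2. A growing finite set $\mathcal A$ of events, each depending on finitely many coordinates, with persistent membership witnesses. The assertion $\mathsf{as}(B)$ supplies finitely many members whose intersection lies in $B$.
3. A finite map $\mathcal U$ with entries $(X,\mu)$. The assertion $X\sim\mu$ owns one such exclusive entry, together with $\mathsf{as}(X\in\operatorname{supp}\mu)$.
4. A credit supply ε in the resource algebra $(\mathbb R_{\ge0},+)$, whose valid elements are those below 1. Its fragments define $\mathsf{err}$.

A supply $a+d$ with fragment $a$ can be updated to supply $a'+d$ with fragment $a'$ whenever $a'+d<1$.

For a probability distribution ℙ on Ω, let $\mathsf{SI}(\mathbb P,\rho,\varepsilon)$ own these authorities, for some $\mathcal A$ and $\mathcal U$, and assert:

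> (I) Under ℙ, the entries of $\mathcal U$ are mutually independent with their recorded laws, and each event in $\mathcal A$ has probability 1.

Let $\rho(\omega)$ be the union of all region heaps in world ω. Define

$$
\begin{aligned}
F_n(E,\mathbb P,\rho)&=\textstyle\sum_\omega\mathbb P(\omega)\,\mathrm{fail}_n(E(\omega),\rho(\omega)),\\
\mathsf{Ok}^\varphi_M(E)&=\forall n,\mathbb P,\rho,\varepsilon.\ \mathsf{wsat}_M*\mathsf{SI}(\mathbb P,\rho,\varepsilon)\mathrel{-\!*}\triangleright^{n+1}\big(F_n(E,\mathbb P,\rho)\le\varepsilon\big),\\
\mathsf{wp}_M E\{\Phi\}&=\forall\varphi,K.\ \big(\forall V.\ \Phi(V)\mathrel{-\!*}\mathsf{Ok}^\varphi_M(K[V])\big)\mathrel{-\!*}\mathsf{Ok}^\varphi_M(K[E]).
\end{aligned}
$$

**Lemma 1.** All rules of Section 3 hold in this model.

*Proof.* Val and Wand follow by applying the continuation. Bind follows by composing contexts. Eliminating updates gives $\mathsf{upd}_{M,M'}\mathsf{Ok}_{M'}(E)\vdash\mathsf{Ok}_M(E)$. Using this at the start and in the continuation proves Upd.

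For the other rules, fix $\varphi,K,n,\mathbb P,\rho,\varepsilon$. We must prove $\triangleright^{n+1}(F_n(K[E],\mathbb P,\rho)\le\varepsilon)$. Whenever we create an urn, we also add its support event to $\mathcal A$. This preserves (I).

*Promote and Heap.* A change on a null set does not change $F_n$.

*New.* An empty region does not change the heap. A constant is independent of every family.

*Map and Mix.* Mutual independence is preserved by applying a function to one member, by pairing two members, and by splitting a member whose law is a product. Only $\mathcal U$ and $\mathcal A$ change.

*Slack.* For each $0<\eta<1-\varepsilon$, increase the supply by η and apply the premise. This gives $F_n\le\varepsilon+\eta$ under $\triangleright^{n+1}$. Collect these inequalities and let η tend to zero.

*Resolve.* Write $\varepsilon=a+d$. For each $o$ of positive probability, let $\mathbb P_o$ be ℙ conditioned on $g(X)=o$. Conditioning one member of an independent family preserves independence and the other members' laws. It also preserves events of probability 1. So (I) holds for $\mathbb P_o$ and the updated urn.

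If $c_o+d<1$, update the ghost state and apply the premise to obtain

$$\triangleright^{n+1}\big(F_n(K[E],\mathbb P_o,\rho)\le c_o+d\big).$$

If $c_o+d\ge1$, this is trivial. The same resources may be used for each $o$, since we are proving a universal statement. Averaging over $o$ gives the goal.

*Step.* The case $n=0$ is trivial, so write $n=m+b$. Choose a coordinate $j$ on which none of $K,E,E_y,H_y,\rho,\mathcal U,\mathcal A$ depends. Obtain $\mathbb P'$ by drawing ω from ℙ and overwriting coordinate $j$ with a sample from $\kappa(X(\omega))$. Let $Y$ be that coordinate.

The old objects keep their joint law. The pair $(X,Y)$ has law $\mu\otimes\kappa$, and is independent of the other urns because κ reads only $X$. Thus (I) holds after replacing the urn for $X$ by one for $(X,Y)$.

Let $\rho'$ replace $H$ by $H_Y$. A $Z$-step remains a reduction inside $K(\omega)$ and in the presence of the other regions. Applying (1) in the worlds that step, and equality in those that idle, gives

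$$F_{m+b}(K[E],\mathbb P,\rho)\le F_m(K[E_Y],\mathbb P',\rho').$$

After the ghost update, the premise bounds the right side by ε under $\triangleright^b\triangleright^{m+1}=\triangleright^{n+1}$. ∎

To prove Theorem A, assume $\varepsilon<1$. Allocate world satisfaction and the four authorities, with no urns, a point mass ℙ, the constant heap $h$, and ε credits. Instantiate the weakest precondition with the empty context. Its continuation holds because $\mathsf{as}(V\in\varphi)$ forces $F_n(V,\cdot,\cdot)=0$. We obtain $\mathrm{fail}_n(e,h)\le\varepsilon$ for every $n$. Take the limit. ∎

### Elton as a fragment

Interpret Elton's urn labels as coordinates, its delayed operations pointwise, and `drand` as `rand`. This sends an Elton term $e$ to a random term $\bar e$. Interpret its assertions as follows.

| Elton | Here |
|---|---|
| urn ι holds the set $s$ | $\iota\sim\mathrm{Unif}(s)$ |
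| $\ell\mapsto v$ | $\ell\mapsto\bar v$ |
| $v$ promotes to $w$ with resources $P$ | $\mathsf{as}(\bar v=\bar w)*P$ |
| $\mathsf{wp}\,e\{\Phi\}$ | $\mathsf{wp}\,\bar e\{V.\ \exists v.\ V=\bar v*\Phi(v)\}$ |

Its pure and heap rules follow from New and Step. Its delayed sampling rule uses New, Step and Map. Ordinary sampling additionally uses Resolve and Promote. Its resolution rules are Resolve for uniform laws, and its promotion rules are pointwise identities together with Promote. Upd opens invariants around arbitrary expressions, with the usual ▷ guard.

Thus derivations from the rules displayed in [1, §§2 and 5] carry over. Distribution adequacy follows too: to bound the probability of a location-free result $v$, use the error function $1_{\{v\}}$ and the postcondition "different from $v$".

## 5. Unknown code and the completeness theorem

Let $R(s)$ be any family of propositions. Let Δ interpret type variables by persistent predicates on random values. Define

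$$
\begin{aligned}
\mathcal E_\tau(E)&=\forall s.\ R(s)\mathrel{-\!*}\mathsf{wp}\,E\{U.\ \mathcal V_\tau(U)*R(s)\},\\
\mathsf{Spec}_{\sigma\to\tau}(W)&=\Box\,\forall U.\ \mathcal V_\sigma(U)\mathrel{-\!*}\mathcal E_\tau(W@U),\\
\mathcal V_{\sigma\to\tau}(W)&=(W\text{ is a closure in every world})*\triangleright\mathsf{Spec}_{\sigma\to\tau}(W).
\end{aligned}
$$

The remaining clauses for $\mathcal V(V)$ are the usual ones.

- At a base type, $V$ is a *constant* of that type.
- At a product, $V=(V_1,V_2)$ with related components.
- At a sum, $V$ is one fixed injection of a related value.
- At α, the predicate is $\Delta(\alpha)$.
- At $\mathsf{ref}\,\tau$, $V$ is a constant location ℓ with invariant $\exists U.\ \ell\mapsto U*\mathcal V_\tau(U)$.
- At $\forall\alpha.\tau$ and $\exists\alpha.\tau$, the predicates are $\Box\forall\Psi.\mathcal E_\tau(V\,())$ and $\exists\Psi.\mathcal V_\tau(V)$, with α interpreted by Ψ.
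- At a recursive type, the predicate is the guarded fixed point given by ▷ of its unfolding.

The family $R$ lets a proof use the fact that typed code returns with the call stack it started with.

**Lemma 2 (fundamental lemma).** For every $R$ and Δ, a term of type τ satisfies $\mathcal E_\tau$ after substituting related random values for its variables.

*Proof.* Induct on typing. Bind evaluates subterms in order, passing $R(s)$ from each to the next.

Related base values and locations are constant, and related sums have a constant tag. So operators, projections and case distinctions take the same kind of step in every world, and Step applies. Pairing and injection follow from Val. For a sampler, use Step, resolve the sample with zero credits, and Promote it to a constant.

For a recursive closure, use Löb induction. Under the ▷ preceding Spec, the closure is itself related, so the induction hypothesis applies to its body. For application, Step with $b=1$ performs the β-step and removes the ▷ from Spec.

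Allocation uses New and Step, then creates the reference invariant. A load or store opens that invariant around its step. The points-to assertion is timeless, and the step removes the ▷ from the stored value's predicate.

The quantifier cases extend Δ or instantiate it with $\mathcal V_\sigma$. Folding introduces a ▷, and the unfolding step removes it. None of the primitive steps uses $R(s)$. ∎

An **interface type** is generated by

$$\tau::=\mathsf{unit}\mid\mathsf{bool}\mid\mathsf{int}\mid\alpha\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau .$$

An **adversary** is a location-free term $A:\tau$ with no free term variables, typed with the variables α abstract. Internally it may use the whole language. An adversary receiving one existential package, as in Elton's discrete-logarithm example, is expressed by leaving the package's type variable free.

A **game** is a closed location-free value $G$. Put

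$$\mathrm{Opt}(G)=\sup_{A:\tau}\ \mathrm{fail}(G\,A,\emptyset).$$

We assume that $G$ *conforms* to τ. Informally, the values it sends have the shapes that τ prescribes, and its final result contains none of the adversary's closures. Section 6 gives the exact definition. Every well-typed game with a base result type conforms.

A **certificate for ε** is a derivation of

$$\mathsf{err}(\varepsilon)\rightsquigarrow\exists R,\Delta,s.\ R(s)*\forall U.\Big(\mathcal V_\tau(U)*R(s)\mathrel{-\!*}\mathsf{wp}\,(G\,U)\{V.\ \mathsf{as}(V\in\varphi)\}\Big).\tag{2}$$

All of its ghost state and invariants are chosen before the adversary is supplied.

> **Theorem B (adversary completeness).** Let $G$ conform to an interface type τ, and let $\varepsilon\ge0$. A certificate for ε exists if and only if $\mathrm{Opt}(G)\le\varepsilon$.

Suppose first that a certificate exists, and let $A$ be an adversary. Lemma 2 gives $\mathcal E_\tau(A)$. Apply Bind in the context $G\,[\cdot]$, then (2), then Theorem A. This gives $\mathrm{fail}(G\,A,\emptyset)\le\varepsilon$.

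For the converse, Section 6 defines a value $v_0$ and proves $v_0\le\mathrm{Opt}(G)$. Section 7 constructs a certificate for $v_0$.

## 6. The interaction game

### States and moves

A *template* is a term that may contain opaque values $a_i$, called *names*. Names stand for the adversary's closures.

A *pattern* of an interface type is:

- a constant, at a base type;
- a pair of patterns, at a product;
- an injection of a pattern, at a sum;
- a hole, at an abstract or function type.

A template value *has shape σ* if it fills a pattern of type σ, with a closure or name in each function hole. Its pattern and fillers are then unique.

Fix a region $r$. A *state* contains:

- a template heap $h$ in region $r$;
- a table whose entry $j$ is either a name $a_j$ with a function type, or a *handle* holding a template value $t_j$ with an abstract or function type;
- a stack of frames $(k,\sigma,\sigma')$, where the template evaluation context $k$ awaits a value of type σ and owes a result of type σ′.

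The special result type ⋆ denotes the final result. A state with just these data is *passive*. An *active* state also has an expression $e$ and a result type σ′.

The *position* of a state is what remains after deleting its templates: the kinds and types of its entries, frames and result. The initial state $x_0$ is passive, with empty heap and table and the single frame $(G\,[\cdot],\tau,\star)$.

A *message* $u$ of type σ fills a pattern with a handle index of type α in each α-hole and a new name in each function hole. Its value $u_x$ in state $x$ replaces each handle index $j$ by $t_j$.

In a passive state, the adversary has two kinds of move. Both append the new names to the table and produce an active state.

- $\mathsf{ret}(u)$ pops the top frame $(k,\sigma,\sigma')$, where $u$ has type σ. It starts $k[u_x]$ with result type σ′.
- $\mathsf{call}(j,u)$ selects a handle of type $\sigma\to\sigma'$, where $u$ has type σ. It starts $t_j@u_x$ with result type σ′.

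If $t_j$ is a name $a_i$, then $a_i@u_x$ is kept as a formal expression and the state is called *entered*. Entered states arise in no other way. Whether a move is legal depends only on the position.

Active states fall into five classes.

1. If $e$ is a value and $\sigma'=\star$, the state is *done* when $e\in\varphi$ and *bad* otherwise.
2. If $e$ is a value and $\sigma'\ne\star$, the state has *output* $(\mathsf{ret},p)$, where $p$ is the pattern of $e$ at σ′.
3. If $e=k[a_i\,v]$ with $a_i:\sigma_1\to\sigma_2$, the output is $(\mathsf{call}\ i,p)$, where $p$ is the pattern of $v$ at $\sigma_1$. The same applies to $a_i@v$, with $k$ empty.
4. If $e$ can reduce, the state is *running*. Allocation uses the least free location of region $r$.
5. Otherwise $e$ is stuck and the state is *bad*.

For a state $x$ with an output, the passive state $\mathrm{next}(x)$ appends the fillers of $p$ as new handles. In case 3 it also pushes $(k,\sigma_2,\sigma')$.

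A state is *reachable* if it arises from $x_0$ by moves, reductions of positive probability, and $\mathrm{next}$. In a reachable state, $t_j$ mentions only names of index below $j$. A reachable active state has result type ⋆ exactly when its stack is empty.

**Definition.** $G$ *conforms* to τ if, in all reachable states, the value in case 1 has no names and the values in cases 2 and 3 have the required shapes.

Suppose $G$ has type $\tau[\vec\sigma/\vec\alpha]\to b$, for closed types $\vec\sigma$ and a base type $b$. Then it conforms, by type preservation and canonical forms with names treated as typed constants. This remains true if $G$ may use a stuck term `abort` at any type.

Closures can only be inspected by application. Therefore substituting closures for names preserves the reductions in case 4 and the stuckness in case 5.

### Values of beliefs

A *strategy* is a finite tree. At a passive position it stops or chooses a move. At the resulting active position it lists finitely many outputs, with a strategy to follow after each. An unlisted output ends play without failure.

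Let $w(S,x)$ be the probability that strategy $S$ reaches a bad state from $x$. A *belief* β is a probability distribution on reachable states with a common position. Define

$$\mathrm{val}(\beta)=\sup_S\sum_x\beta(x)\,w(S,x),\qquad v_0=\mathrm{val}(\delta_{x_0}).$$

The number $v_0$ does not depend on $r$. Let $T$ be the Markov kernel that reduces running states by one step and fixes all other active states.

**Lemma 3.** For a passive belief β and a legal move $m$,

$$\mathrm{val}(m_*\beta)\le\mathrm{val}(\beta).\tag{3}$$

For an active belief β,

$$\mathrm{val}(\beta T)=\mathrm{val}(\beta),\qquad \beta(\mathrm{bad})+\sum_o\beta(o)\,\mathrm{val}\big(\mathrm{next}_*\beta(\cdot\mid o)\big)\le\mathrm{val}(\beta),\tag{4}$$

where the sum is over outputs of positive probability.

*Proof.* For (3), prefix any strategy by $m$. The equality in (4) holds because $w(S,\cdot)=Tw(S,\cdot)$.

For the inequality, choose finitely many outputs. For each, choose a strategy within η of the value of its successor belief. Together these form one active strategy. Its success probability is at least $\beta(\mathrm{bad})$ plus the corresponding partial sum, minus η. Let η tend to zero and exhaust the outputs. ∎

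**Lemma 4 (definability).** $v_0\le\mathrm{Opt}(G)$.

*Proof.* Fix a strategy $S$ at $x_0$. We construct $A:\tau$ with $\mathrm{fail}(G\,A,\emptyset)\ge w(S,x_0)$.

The program $A$ allocates a counter holding the current passive node of $S$, initially the root. For each handle index $j$ and type θ occurring at a node, it allocates a cell $c_{j,\theta}:\mathsf{ref}(\mathsf{unit}+\theta)$. It defines mutually recursive functions $\mathrm{play}_\sigma:\mathsf{unit}\to\sigma$, one for each subterm σ of τ. It then evaluates $\mathrm{play}_\tau()$. The definitions are as follows, and every unspecified case diverges.

- $\mathrm{obs}_{t,\sigma}(z)$ compares $z:\sigma$ with the finitely many patterns of type σ listed under tag $t$ after the current node's move. On a match, it stores the fillers in their cells and advances the counter to the corresponding child.
- A name $a_i:\sigma_1\to\sigma_2$ is implemented by $\lambda z.\ \mathrm{obs}_{\mathsf{call}\,i,\sigma_1}(z);\ \mathrm{play}_{\sigma_2}()$.
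- $\mathrm{build}(u)$ constructs a message from these closures and the stored handles.
- If the current move is $\mathsf{ret}(u)$ at type σ, then $\mathrm{play}_\sigma()$ returns $\mathrm{build}(u)$.
- If the move is $\mathsf{call}(j,u)$ at type $\sigma_1\to\sigma_2$, then $\mathrm{play}_\sigma()$ applies stored handle $j$ to $\mathrm{build}(u)$ inside the context

$$L=\big(\mathsf{let}\ z=[\cdot]\ \mathsf{in}\ \mathrm{obs}_{\mathsf{ret},\sigma_2}(z);\ \mathrm{play}_\sigma()\big).$$

This is a finite well-typed program. It only stores and retrieves values of abstract type.

Consider a state with frames $k_1,\dots,k_d$, from bottom to top, awaiting types $\tau_1,\dots,\tau_d$. Represent it by

$$
\begin{array}{ll}
k_1[L_1[\cdots L_{d-1}[k_d[\mathrm{play}_{\tau_d}()]]\cdots]]&\text{if it is passive},\\
k_1[L_1[\cdots k_d[L_d[e]]\cdots]]&\text{if it is active}.
\end{array}
$$

Here $L_i$ is the context above that resumes $\mathrm{play}_{\tau_i}$, and names are replaced by their implementations. The heap consists of the game's heap and the disjoint private cells of $A$, up to renaming. Those cells hold the current node and handles.

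After initialization, $G\,A$ represents $x_0$. By the definitions above, each move and each listed output is matched by finitely many deterministic steps between representations. Each running step is matched with the same probabilities. A bad state is represented by a stuck configuration or, with $d=0$, by a value outside φ. Hence $\mathrm{fail}(G\,A,\emptyset)\ge w(S,x_0)$. Take the supremum over $S$. ∎

## 7. Constructing the certificate

The invariant will hold the game's entire private state in one urn. The urn's law is the belief given the interaction so far, and the invariant holds $\mathrm{val}$ of that belief in credits. From here on we use only the rules of Section 3 and Iris reasoning.

### Representing a belief

Allocate a region $r$ and three standard ghost resources:

- an exclusive token $\mathsf{tok}$;
- a variable holding a list $s$ of triples $(K,\sigma,\sigma')$, where $K$ is a random context;
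- an append-only list Λ, with authority $\mathsf{Log}(\Lambda)$ and persistent prefix witnesses $\mathsf{Pre}(\Lambda_0)$.

Let $R(s)$ be half ownership of the variable. Two halves agree and can be updated together. Three halves are contradictory.

Entry $j$ of Λ records a kind (name or handle), a type $\theta_j$, and a random value $W_j$. At function types, $W_j$ must be a closure in every world. Write $t\langle\Lambda\rangle$ for the result of replacing each name $a_i$ by $W_i$. Define

$$
\begin{aligned}
\Delta(\alpha)(V)&=\exists\Lambda_0,j.\ \mathsf{Pre}(\Lambda_0)*\big(\Lambda_0(j)=(\text{handle},\alpha,V)\big),\\
\mathsf{Names}(\Lambda)&=\text{the conjunction of }\mathsf{Spec}_{\theta_i}(W_i)\text{ over the name entries }i.
\end{aligned}
$$

Both are persistent. Subscripts select components of a state, so $h_X$ is the heap of the random state $X$. Put

$$
\begin{aligned}
\mathsf{Rep}(\Lambda,s,X,\beta)={}&\mathsf{Log}(\Lambda)*X\sim\beta*\mathsf{own}_{\{r\}}(h_X\langle\Lambda\rangle)\\
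&*\ \mathsf{as}\big(W_j=t_{j,X}\langle\Lambda\rangle\text{ for every handle }j\big)\\
&*\ \mathsf{as}\big(K_i=k_{i,X}\langle\Lambda\rangle\text{ for every frame }i\text{ of }s\big).
\end{aligned}
$$

We include in Rep the pure conditions that β is a belief whose kinds and types match Λ and $s$, and that $X$ takes all its values in $\operatorname{supp}\beta$.

The last condition can always be restored. Apply Map with a retraction onto the support. This changes $X$ only on a null set, so Heap and Promote transfer the other assertions and the goal. We do this without further mention.

### Running to the next output

A proof must not resolve the running time of private code, because that time may depend on a secret. The next lemma avoids doing so, even if the time is unbounded or infinite.

**Lemma 5.** Let β be active. To derive $\mathsf{wp}\,e_X\langle\Lambda\rangle\{\Phi\}$ from $\mathsf{Rep}(\Lambda,s,X,\beta)*\mathsf{err}(\mathrm{val}\,\beta)$ and any other resources, it suffices to derive $\mathsf{wp}\,e_{X'}\langle\Lambda\rangle\{\Phi\}$ from $\mathsf{Rep}(\Lambda,s,X',\beta')$ and those other resources in two cases:

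1. All states in the support of β′ are done.
2. All have the same output, and $\mathsf{err}(\mathrm{val}(\mathrm{next}_*\beta'))$ is also available.

In both cases, each state in the support of β′ is reached from the support of β by zero or more reductions.

*Proof.* Step followed by Map replaces β by $\beta T$ in Rep and advances the expression accordingly. Running worlds step and the others idle. The table and stack do not change. If every state is running, we may take $b=1$.

Let $q(x)$ be the probability that the chain $T$, started at $x$, ever leaves the running states. Then $q=Tq$, and $q=1$ on non-running states. We claim that for every belief γ supported on running states,

$$\mathsf{Rep}(\Lambda,s,X,\gamma)*\mathsf{err}(\mathbb E_\gamma q)\vdash\mathsf{wp}\,e_X\langle\Lambda\rangle\{\Phi\}.\tag{5}$$

Use Löb induction, generalizing $X$ and γ. Take one step with $b=1$, and Resolve whether the new state is running. Give the running branch the conditional expectation of $q$, and give the other branch 1. The average is $\mathbb E_{\gamma T}q=\mathbb E_\gamma q$. The induction hypothesis closes the first branch and $\mathsf{err}(1)$ closes the second. This proves (5).

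Now obtain $\eta>0$ credits by Slack. The quantity

$$d_N=\sum_{x\text{ running}}(\beta T^N)(x)\,q(x)$$

is the probability of leaving the running states at a finite time greater than $N$. It tends to zero. Choose $N$ with $d_N\le\eta$ and take $N$ steps.

Resolve whether the state is running, done, bad, or has a particular output. With β′ the conditioned belief, assign credits as follows.

| Class | Credits |
|---|---|
| running | $\mathbb E_{\beta'}q$ |
| done | $0$ |
| bad | $1$ |
| output $o$ | $\mathrm{val}(\mathrm{next}_*\beta')$ |

By (4), the average is at most $d_N+\mathrm{val}(\beta)$, which we own. The running branch follows from (5), and the bad branch is contradictory. The two stated cases remain. ∎

### The invariant

Define

$$
\begin{aligned}
\mathsf{Pay}(s)&=\exists\Lambda,X,\text{passive }\beta.\ \mathsf{Rep}(\Lambda,s,X,\beta)*\mathsf{err}(\mathrm{val}\,\beta)*\mathsf{Names}(\Lambda),\\
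I&=\exists s.\ R(s)*\big(R(s)\vee(\mathsf{tok}*\mathsf{Pay}(s))\big),\\
\mathsf{Have}(\Lambda,s,X,\beta)&=\mathsf{tok}*\mathsf{Rep}(\Lambda,s,X,\beta)*\mathsf{err}(\mathrm{val}\,\beta)*\triangleright\mathsf{Names}(\Lambda).
\end{aligned}
$$

Allocate the invariant $I$ using both halves of the variable, and keep $\mathsf{tok}$. Under this invariant we have:

$$
\begin{array}{ll}
\text{Take}&R(s)\rightsquigarrow\exists\Lambda,X,\text{passive }\beta.\ \mathsf{Have}(\Lambda,s,X,\beta),\\
\text{Put}&\mathsf{Have}(\Lambda,s,X,\beta)\rightsquigarrow R(s)\quad\text{for passive }\beta.
\end{array}
$$

For Take, our half excludes the left disjunct and identifies $s$. Remove the token and Pay, and close the invariant with both halves. Everything removed is timeless except Names, which keeps its ▷.

For Put, the token excludes the right disjunct. Update both halves to $s$, close the invariant with the right disjunct, and keep one half.

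### Crossing the interface

Let $\mathsf{Post}_{\sigma',s}(U)$ be $\mathsf{as}(U\in\varphi)$ if $\sigma'=\star$, and $\mathcal V_{\sigma'}(U)*R(s)$ otherwise. For an active belief with result type σ′, consider

$$\mathsf{Have}(\Lambda,s,X,\beta)\mathrel{-\!*}\mathsf{wp}\,e_X\langle\Lambda\rangle\{\mathsf{Post}_{\sigma',s}\}.\tag{6}$$

Define two persistent assertions.

- **Turn:** (6) holds for all $\Lambda,s,X$ and all active β with no entered state in their support.
- **Hand:** for every $\Lambda_0$ and every function handle $j$ in it, $\mathsf{Pre}(\Lambda_0)*\mathsf{Names}(\Lambda_0)\mathrel{-\!*}\mathsf{Spec}_{\theta_j}(W_j)$.

**Lemma 6.** The following operations are derivable.

(a) *Input.* Suppose we own Have for a passive belief, and $\mathcal V_\sigma(U)$. Suppose σ is the type awaited by the top frame, or the argument type of a chosen function handle. Then there is a corresponding move $m$, with message $u$, for which we obtain

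$$\mathsf{Have}(\Lambda',s',m(X),m_*\beta)*\mathsf{as}(U=u_X\langle\Lambda'\rangle).$$

Here Λ′ extends Λ. The stack $s'$ is $s$ with its top frame removed for a return, and is $s$ for a call.

(b) *Output.* Assume ▷Hand. Suppose we own $\mathsf{tok}$, Rep, ▷Names and $\mathsf{err}(\mathrm{val}(\mathrm{next}_*\beta))$, and all states in the support of β have the same output. Let $v_X$ be the value sent, at type σ. Then we obtain

$$\mathcal V_\sigma(v_X\langle\Lambda\rangle)*R(s').$$

For a return, $s'=s$. For a call to $a_i:\sigma\to\sigma_2$, the stack $s'$ extends $s$ by $(k_X\langle\Lambda\rangle,\sigma_2,\sigma')$.

(c) *Resume.* If $s'$ extends $s$ by $(K,\sigma,\sigma')$, then

$$\mathsf{Turn}*R(s')*\mathcal V_\sigma(U)\vdash\mathsf{wp}\,K[U]\{\mathsf{Post}_{\sigma',s}\}.$$

*Proof.* (a) Decompose $\mathcal V_\sigma(U)$ by induction on σ. Its base values and sum tags are constant, so they determine one pattern.

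At an α-hole, Δ supplies an existing handle index, and Rep supplies the required almost-sure equality. At a function hole, we receive a random closure and ▷Spec for it. Append it to Λ as a new name. This preserves ▷Names and does not affect old templates.

Apply Map with the resulting move. By (3), the credits suffice.

(b) Append the instantiated fillers of the common pattern to the log as handles. Apply Map with $\mathrm{next}$, then Put.

The pattern's constants and tags satisfy the relation. A prefix witness for the new log proves the relation at each abstract hole. At a function hole, conformance makes the filler a closure in every world. The prefix witness, ▷Hand and ▷Names give ▷Spec for it.

(c) Use Take, then (a) with a return move $m$. Rep identifies $K$ almost surely with the top template context. So Promote replaces $K[U]$ by $e_{m(X)}\langle\Lambda'\rangle$. A return move creates no entered state, so Turn applies. ∎

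**Lemma 7.** Under the invariant $I$, Turn and Hand hold.

*Proof.* By Löb induction, assume ▷Turn and ▷Hand. We first prove (6) under the following proviso:

> (∗) For each entered state $a_i@v$ in the support of β, both Turn and $\mathsf{Spec}_{\theta_i}(W_i)$ are available without a ▷.

Apply Lemma 5, and write $X,\beta'$ for the resulting random state and belief. We keep a copy of the persistent assertion ▷Names throughout.

*Done.* The expression is a name-free value in φ in every world. Apply Val.

*Return output.* Lemma 6(b) gives the postcondition. Apply Val.

*Call to $a_i:\sigma_1\to\sigma_2$.* Put $U=v_X\langle\Lambda\rangle$ and $K=k_X\langle\Lambda\rangle$. Lemma 6(b) gives $\mathcal V_{\sigma_1}(U)*R(s')$.

In each world the current expression is either $K[W_i\,U]$ or, in an entered state, already $K[W_i@U]$. Apply Step with a trivial urn and no regions to reach $K[W_i@U]$ in all worlds.

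If no state of β′ is entered, take $b=1$. This removes the ▷ from Turn and Names. Otherwise an entered state was already in the support of β, since reductions do not create such states. Then take $b=0$ and use (∗). In either case, Turn and $\mathsf{Spec}_{\theta_i}(W_i)$ are now available.

Apply Bind and that specification. The call returns some $U'$ with $\mathcal V_{\sigma_2}(U')*R(s')$. Lemma 6(c) finishes this case.

We have proved (6) under (∗). For the beliefs in Turn the proviso is vacuous, so Turn holds.

For Hand, suppose we have $\mathsf{Pre}(\Lambda_0)$ and $\mathsf{Names}(\Lambda_0)$, and that handle $j$ has type $\sigma\to\sigma'$. Given $\mathcal V_\sigma(U)$ and $R(s)$, use Take and Lemma 6(a) with a call to $j$. Promote replaces $W_j@U$ by the instantiated expression of the new active state.

If a resulting state is entered, then its $t_j$ is a name $a_i$ with $i<j$. Entry $i$ therefore belongs to the prefix $\Lambda_0$, and $\mathsf{Names}(\Lambda_0)$ supplies its specification without a ▷. Turn has already been proved. So (∗) holds, and (6) gives the required postcondition $\mathcal V_{\sigma'}*R(s)$. ∎

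### End of the proof of Theorem B

Suppose $\mathrm{Opt}(G)\le\varepsilon$. By Lemma 4, $\mathsf{err}(\varepsilon)$ supplies $\mathsf{err}(v_0)$.

Make the allocations above, with an empty log. By New and Map, create the constant urn $x_0\sim\delta_{x_0}$. We now own Have for the initial belief and the stack $s_0=[(G\,[\cdot],\tau,\star)]$. Put gives $R(s_0)$.

Lemma 7 gives Turn. Lemma 6(c) then gives, for every $U$,

$$\mathcal V_\tau(U)*R(s_0)\mathrel{-\!*}\mathsf{wp}\,(G\,U)\{V.\ \mathsf{as}(V\in\varphi)\}.$$

This is (2). ∎

The derivation uses the adversary only through $\mathcal V_\tau$. It also shows that $v_0=\mathrm{Opt}(G)$: a certificate for $v_0$ exists, so $\mathrm{Opt}(G)\le v_0$. Thus finite deterministic strategies approach the optimum.

## 8. Examples and separation

**An arbitrary secret distribution.** In Elton's interactive guessing game, the adversary has $M$ attempts to guess a secret. Let the secret have any law μ on ℤ, and let $\mathrm{top}_k(\nu)$ be the sum of the $k$ largest masses of ν.

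With $k$ attempts left, maintain $X\sim\nu*\mathsf{err}(\mathrm{top}_k\nu)$. On a guess $z$, resolve the event $X=z$ and give a correct guess one credit. The credits suffice because

$$\nu(z)+(1-\nu(z))\,\mathrm{top}_{k-1}\big(\nu(\cdot\mid X\ne z)\big)\le\mathrm{top}_k(\nu),$$

where the second term is omitted if $\nu(z)=1$. This proves the bound $\mathrm{top}_M(\mu)$. Guessing the $M$ likeliest values attains it.

**Mixing.** Suppose $X\sim\mu*Y\sim\mathrm{Unif}(\mathbb Z_n)$, with μ on $\mathbb Z_n$. Mix, Map with $(x,y)\mapsto(x,x+y)$, and the converse of Mix give

$$X\sim\mu*(X+Y)\sim\mathrm{Unif}(\mathbb Z_n).$$

The ciphertext $X+Y$ can now be resolved and given to an adversary while the urn for $X$ stays intact.

**Branching on a secret.** Take $\tau=\mathsf{unit}\to\mathsf{int}$, $\varphi=\{\mathsf{false}\}$, and

$$G_0=\lambda a.\ \mathsf{let}\ b=(\mathsf{if}\ \mathsf{rand}\,1=0\ \mathsf{then}\ 0\ \mathsf{else}\ 1)\ \mathsf{in}\ a\,()=b.$$

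Call a derivation *schematic* if it assumes only the adversary's semantic type, and remains a derivation when a new primitive operation is added to the syntax. This excludes case analysis on the adversary's code.

**Proposition 8.** $\mathrm{Opt}(G_0)=1/2$, and our logic proves this bound. No schematic derivation from Elton's displayed rules proves a bound below 1.

*Proof.* Step executes the sampling and the conditional without resolving the bit. The adversary then returns a constant integer. Resolve whether it equals the bit, at cost at most 1/2. The adversary that always returns 0 attains this bound.

For the second claim, extend the machine with a register. Each conditional writes 0 to it on the `then` branch and 1 on the `else` branch. Add a primitive `peek` that reads it.

In the model of Section 4, let Ok also quantify over a register value common to all worlds. Restrict Step to instances in which all worlds write the same value to the register, or all leave it unchanged. The proofs of Lemma 1 and Theorem A go through with this restriction.

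The interpretation of Elton's rules uses only these instances, since Elton reduces a conditional only when its guard is a literal Boolean. Moreover, `peek` returns the same integer in all worlds. So $\lambda\_.\,\mathsf{peek}$ satisfies Elton's interpretation of $\mathsf{unit}\to\mathsf{int}$.

A schematic derivation would therefore bound the failure probability of $G_0(\lambda\_.\,\mathsf{peek})$. That probability is 1. ∎

## 9. Scope

The results concern sequential programs, discrete distributions and postconditions that do not depend on concrete addresses. Theorem A and Lemma 2 cover the whole language. Theorem B does not cover reference types, recursive types or nested quantifiers *in the interface*, although both the game and the adversary may use them internally. It asserts that an optimal proof exists and gives no algorithm for computing the bound. The proofs have not been mechanized.
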